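\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pg}{\mathtt{P}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qm}{Q^{\vee}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\area}{area}

\title{Cyclic orders and the duality of weak Fano dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt proved in \cite{B} that the mirror of a weak Fano dimer is again weak Fano, and that
mirroring exchanges the self-intersection numbers of the toric surface with those of the toric
system. We give an elementary proof, which needs no crepant resolutions or tilting theory. It
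rests on one condition that a weak Fano dimer shares with its mirror: the vertices can be put on a
circle so that every face goes round exactly once.
\end{abstract}

\maketitle

\section{Weak Fano surfaces and their two sequences}

Let $\Pg$ be a convex lattice polygon whose only interior lattice point is the origin, and list
its boundary lattice points anticlockwise as $v_1,\dots,v_k$. They span the rays of the fan of a
smooth toric weak Fano surface $X$, with invariant curves $E_1,\dots,E_k$ and canonical divisor
$K=-\sum E_j$. The \emph{$a$-sequence} of $X$ is defined by $v_{j-1}+a_jv_j+v_{j+1}=0$. Since
$\det(v_j,v_{j+1})=1$, we have
\begin{equation}\label{eq:a}
 a_j+2=\det(v_j-v_{j-1},\,v_{j+1}-v_j).
\end{equation}
Such sequences are considered up to rotation and reversal.

As in \cite{B}, a \emph{full cyclic strongly exceptional sequence} on $X$ means a sequence of line
bundles $(\cL_i)_{i\in\Z}$ with
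\begin{itemize}
 \item $\cL_{i+k}\cong\cL_i(-K)$,
 \item $\Hom(\cL_i,\cL_l)=0$ for $l<i$,
 \item $\Ext^q(\cL_i,\cL_l)=0$ for $q>0$ and $|l-i|<k$.
\end{itemize}
Its \emph{$b$-sequence} is $b_i=\dim\Hom(\cL_i,\cL_{i+1})-2$. Hille and Perling \cite{HP}
discovered that this is always the $a$-sequence of a second toric weak Fano surface.

Bocklandt \cite{B} explained this with dimer models. A weak Fano dimer $Q$ determines a surface
together with an exceptional sequence on it. His main theorem \cite[Theorem 4.6]{B} says that the
mirror dimer $\Qm$ is weak Fano too, with the $a$- and $b$-sequences exchanged. The proof relies on
the crepant resolution and tilting bundle attached to a consistent dimer \cite{IU,Moz,BM}, on a
description of the stable perfect matchings on the boundary of the polygon, and on the
characterization of consistency by R-charges. Hanany and Seong \cite{HS} describe the same
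involution on an explicit list of $30$ dimers.

This note proves the theorem from a single observation. Call a dimer \emph{circular} if its
vertices can be ordered cyclically so that each face goes round once. The mirror of a consistent
dimer on a torus is circular, because zigzag cycles can be ordered by direction. An interior
lattice point makes the dimer itself circular. For any dimer on a torus with circular mirror, two
short counting arguments give its consistency, its polygon and, in the weak Fano case, its
$a$-sequence. So these two arguments apply to $Q$ and to $\Qm$ alike. One further lemma translates
arrows into maps of line bundles. The only theorem on dimers that we import is the standard
ordering of zigzag cycles by direction (Theorem \ref{thm:order}). We take definitions from
\cite{B}, but no results.

Several ingredients have precedents. For consistent dimers, the matchings that we call cuts and
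the description of the polygon are due to Gulotta \cite[\S3]{Gul}, see also \cite{Br}, and we reuse
his argument with supporting lines. The comparison of two matchings in Proposition \ref{prop:cons}
is adapted from \cite{Bcons}. The difference is that we start from an abstract cyclic order, not
known beforehand to be related to directions, and this is what lets us treat the mirror. The gluing
of polygons in Lemma \ref{lem:paths} follows \cite{Bcons} and the plabic tilings of \cite{OPS}.
Parts (b) and (c) of that lemma are versions of weak separation \cite{OPS} and of algebraic
consistency \cite{Br}. The ordering of the vertices by phase comes from \cite{B}, and the phases
also occur as Fock's discrete Abel map, see \cite{BCT}.

Section \ref{sec:dimers} fixes the notation and Section \ref{sec:circ} studies dimers with a
circular mirror. The theorem is proved in Section \ref{sec:fano}, and the last section works out
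a small case.

\section{Dimer models and their mirrors}\label{sec:dimers}

A \emph{dimer} $Q$ is a finite quiver drawn on a closed connected oriented surface, which it cuts
into discs bounded by oriented cycles of length at least $3$. We write $Q_0,Q_1,Q_2$ for the sets
of vertices, arrows and faces. A face is \emph{positive} if it runs anticlockwise and
\emph{negative} otherwise. An arrow $\alpha$ lies in one face of each sign, and $\sigma_+\alpha$
and $\sigma_-\alpha$ denote its successors in these faces.

The \emph{zig ray} of $\alpha$ is the path $\alpha,\sigma_+\alpha,\sigma_-\sigma_+\alpha,\dots$,
and the \emph{zag ray} is $\alpha,\sigma_-\alpha,\sigma_+\sigma_-\alpha,\dots$. They run
periodically through \emph{zigzag cycles} $Z^+_\alpha$ and $Z^-_\alpha$, and
\begin{equation}\label{eq:zig}
 Z^+_\alpha=Z^-_{\sigma_+\alpha},\qquad Z^-_\alpha=Z^+_{\sigma_-\alpha}.
\end{equation}
The dimer is \emph{consistent} if, for every arrow of the universal cover, the $m$th arrow of its
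zig ray equals the $n$th arrow of its zag ray only when $m=n=0$.

The \emph{mirror} $\Qm$ \cite{FHKV,B} has the zigzag cycles of $Q$ as vertices. It has the same
arrows, with $\alpha$ running from $Z^-_\alpha$ to $Z^+_\alpha$, and its successor maps are
$\sigma_+$ and $\sigma_-^{-1}$. Thus it has the same faces, with the negative ones read backwards.
Its zigzag cycles are the vertices of $Q$, and $(\Qm)^\vee=Q$. In either quiver, $\#(u\to u')$ is
the number of arrows from $u$ to $u'$.

A \emph{weak path} may follow arrows backwards, and a \emph{real path} may not. Functions on
arrows extend additively to weak paths, with a minus sign for backward steps. A \emph{perfect
matching} is a set of arrows containing exactly one arrow of each face, and we identify it with
its indicator function. The difference of two perfect matchings vanishes on faces, so it is a
cocycle.

If $Q$ lies on a torus, choose closed weak paths $x,y$ that form a basis of the homology. The
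\emph{position} of a perfect matching $P$ is $(P(x),P(y))$, and the \emph{polygon} $\Pg_Q$ is the
convex hull of all positions. As a chain, a closed weak path $c$ is $m_1x+m_2y$ plus an integral
combination of faces. Hence there is a pair $(m,n)\in\Z^2\times\Z$ such that
\begin{equation}\label{eq:affine}
 P(c)=\langle m,v\rangle+n\quad\text{for every perfect matching $P$, where $v$ is its position.}
\end{equation}
Every pair $(m,n)$ arises from a closed weak path through any given vertex. A dimer is \emph{weak
Fano} if it lies on a torus, is consistent, and $\Pg_Q$ has exactly one interior lattice point.

We also view a zigzag cycle as a closed curve through the midpoints of its arrows, which cuts off
a corner of a face at each step. These curves meet only at midpoints. At the midpoint of $\alpha$,
the curve $Z^+_\alpha$ enters the positive face and $Z^-_\alpha$ enters the negative face. They
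cross there, with a sign that does not depend on $\alpha$.

The following result says that consistent dimers are properly ordered in the sense of \cite{Gul}.
In this form it is established in the proof of \cite[Theorem 7.6]{Bcons}; see also
\cite[\S4]{IUcons}.

\begin{theorem}[Bocklandt, Ishii--Ueda]\label{thm:order}
In a consistent dimer on a torus, all zigzag cycles have nonzero homology classes. Measured in a
suitable fixed sense of rotation, the angle from the class of $Z^-_\alpha$ to the class of
$Z^+_\alpha$ lies in $(0,2\pi)$, and these angles add up to $2\pi$ over the arrows of each face.
\end{theorem}

\section{Circular dimers}\label{sec:circ}

A numbering of the vertices of a dimer by $\Z/k\Z$ is \emph{circular} if every face visits
pairwise distinct vertices and visits them in their cyclic order. In that case $k\ge3$ and there
are no loops. If $Q$ is consistent and lies on a torus, number its zigzag cycles by direction,
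breaking ties arbitrarily. By Theorem \ref{thm:order} this is a circular numbering of $\Qm$.

\emph{In this section $Q$ is any dimer, and $Z_1,\dots,Z_k$ is any circular numbering of $\Qm$.}
The \emph{cut} $P_j$ is the set of arrows that pass over the gap between $Z_j$ and $Z_{j+1}$. In
other words, an arrow $Z_r\to Z_s$ with $r<s<r+k$ lies in $P_r,\dots,P_{s-1}$ and in no other cut.
Every face goes round once, so every cut is a perfect matching. By definition,
\begin{equation}\label{eq:cross}
 (P_j-P_{j-1})(\alpha)=
 \begin{cases}1&\text{if }Z^-_\alpha=Z_j,\\-1&\text{if }Z^+_\alpha=Z_j,\\0&\text{otherwise.}\end{cases}
\end{equation}
So $P_j-P_{j-1}$ counts signed crossings with the curve $Z_j$. Two consecutive arrows of the cycle
$Z_j$ lie in a common face, and in $\Qm$ one enters $Z_j$ while the other leaves it. Therefore:
\begin{itemize}
\item[$(*)$] Of two consecutive arrows of $Z_j$, any perfect matching contains at most one, and
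each of $P_{j-1},P_j$ contains exactly one.
\end{itemize}

\subsection{Consistency and the polygon}

\begin{proposition}\label{prop:cons}
$Q$ is consistent.
\end{proposition}

\begin{proof}
Take an arrow $\alpha:Z_r\to Z_s$ and the cocycle $\omega=P_s-P_{r-1}$. By $(*)$, $\omega\ge0$ on
any two consecutive arrows of the zig ray, and $\omega\le0$ on any two consecutive arrows of the
zag ray. For the first two arrows these inequalities are strict, because
$\sigma_+^{-1}\alpha\in P_{r-1}$, $\sigma_-^{-1}\alpha\in P_s$, and faces have length at least $3$.
So $\omega$ is positive on nonempty initial pieces of even length of the zig ray, and negative on
those of the zag ray. Two such pieces therefore never end at the same vertex of the universal
cover.

Suppose that the $m$th arrow of the lifted zig ray is the $n$th arrow of the lifted zag ray. If
$m$ and $n$ had different parity we would get $Z_r=Z_s$. If both are odd, the pieces of lengths
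$m+1$ and $n+1$ end at the same vertex, which is impossible. If both are even, the pieces of
lengths $m$ and $n$ end at the same vertex. Then $\omega$ agrees on them, so $m=n=0$.
\end{proof}

\begin{proposition}\label{prop:polygon}
Suppose that $Q$ lies on a torus, and let $v_j$ be the position of $P_j$. After interchanging $x$
and $y$ if necessary, the following hold.
\begin{itemize}
 \item[(a)] $v_1,\dots,v_k$ are the boundary lattice points of $\Pg_Q$, listed once each and
 anticlockwise.
 \item[(b)] $Q$ is weak Fano if and only if $\#Q_0=k$.
 \item[(c)] In that case $a_j+2=\#(Z_j\to Z_{j+1})$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:cross}, $v_j-v_{j-1}$ is Poincar\'e dual to the curve $Z_j$, so determinants of these
vectors are intersection numbers. With the right order of $x$ and $y$,
\[
 \det(v_i-v_{i-1},\,v_j-v_{j-1})=\#(Z_i\to Z_j)-\#(Z_j\to Z_i).
\]
For $i<j<l<i+k$, divide the vertices of $\Qm$ into the arcs $(i,j]$, $(j,l]$ and $(l,i+k]$. By
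bilinearity, $\det(v_j-v_i,v_l-v_j)$ counts the arrows from the first arc to the second, minus the
arrows going back. Each arrow lies in exactly one positive face. Such a face contributes $1$ if it
visits all three arcs and $0$ otherwise. Hence
\begin{equation}\label{eq:triple}
 \det(v_j-v_i,\,v_l-v_j)=\#\{\text{positive faces of $\Qm$ that visit all three arcs}\}.
\end{equation}

(a) Take a positive face through $Z_j$ and let $Z_l$ be its next vertex. The face has a third
vertex, so $\det(v_j-v_{j-1},v_l-v_j)>0$. In particular the class of $Z_j$ is nonzero. The curve
$Z_j$ is simple because $\Qm$ has no loops, so $v_j-v_{j-1}$ is primitive. By \eqref{eq:affine},
$P(Z_j)$ is a nonconstant affine function of the position of $P$, and by $(*)$ it is maximal at
$v_{j-1}$ and $v_j$. So these are neighbouring lattice points on the boundary of $\Pg_Q$, and the
step from $v_{j-1}$ to $v_j$ is anticlockwise since $v_l$ lies to its left. If the $v_j$ went round
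more than once, some triple $v_i,v_j,v_l$ with $i<j<l<i+k$ would be clockwise, contrary to
\eqref{eq:triple}.

(b) Triangulating from $v_0=v_k$ gives
\[
 2\area\Pg_Q=\sum_{j=2}^{k-1}\det(v_{j-1}-v_0,\,v_j-v_{j-1}).
\]
By \eqref{eq:triple}, a positive face is counted here once for each of its vertices other than the
lowest and the highest. Half of all faces are positive, since there is a perfect matching. So the
sum is $\#Q_1-\#Q_2=\#Q_0$. By Pick's formula $\#Q_0=k+2g-2$, where $g$ is the number of interior
lattice points. With Proposition \ref{prop:cons} this proves (b).

(c) By \eqref{eq:a} and \eqref{eq:triple}, $a_j+2$ counts the positive faces through both $Z_j$ and
$Z_{j+1}$. These correspond bijectively to the arrows $Z_j\to Z_{j+1}$.
\end{proof}

\subsection{Weak paths}

The next lemma is needed only for the passage to line bundles. For a weak path $p$ in $Q$ put
$d(p)=(P_1(p),\dots,P_k(p))$. We compare such vectors entrywise.

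\begin{lemma}\label{lem:paths}
Suppose that $Q$ lies on a torus, and let $p$ be a weak path.
\begin{itemize}
 \item[(a)] If $d(p)=0$ then $p$ is closed. Different arrows with the same tail have different
 vectors $d$.
 \item[(b)] For each $n$, the set $\{j: P_j(p)\ge n\}$ is a cyclic interval, possibly empty or
 all of $\Z/k\Z$.
 \item[(c)] If $d(p)\ge0$, there is a real path with the same ends and the same vector $d$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $d_j=P_j(p)$. Take any strictly convex plane $k$-gon with corners $f_1,\dots,f_k$ in
anticlockwise order and sides $e_j=f_{j+1}-f_j$, and put $e(p)=\sum d_je_j$. An arrow
$\alpha:Z_r\to Z_s$ has $e(\alpha)=f_s-f_r$. So the vectors of the arrows of a face of $Q$ bound a
convex polygon, anticlockwise for a positive face and clockwise for a negative one. Glue these
polygons along the arrows by translations. At each vertex of $Q$ the total angle is a positive
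multiple of $2\pi$. The sum of all angles is $2\pi(\#Q_1-\#Q_2)=2\pi\#Q_0$, so each total angle is
$2\pi$. We get a flat torus, whose universal cover is the Euclidean plane, and a lift of $p$ has
displacement $e(p)$. This proves (a). It also shows that $e(p)=0$ forces $p$ to be a contractible
loop, in which case all $d_j$ are equal.

(b) If this fails, there are indices $i,j,l,m$ in cyclic order with
$\min(d_i,d_l)>\max(d_j,d_m)$. Consider the convex quadrilateral with corners
\[
 \Big(\frac1{d_i-d_j},0\Big),\quad\Big(0,\frac1{d_l-d_j}\Big),\quad
 \Big(\frac{-1}{d_l-d_m},0\Big),\quad\Big(0,\frac{-1}{d_i-d_m}\Big),
\]
and let $e_i,e_j,e_l,e_m$ be the anticlockwise sides ending at these corners. They satisfy
$\sum e_r=\sum d_re_r=0$. For the other indices insert short nonzero vectors $e_r$, so that the $k$
directions are distinct and in anticlockwise order. As $d_i\ne d_j$, both equations can be restored
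by correcting $e_i$ and $e_j$. If the new vectors are scaled down enough, the corrections do not
disturb the order. We obtain a strictly convex $k$-gon with $e(p)=0$, although $d_i\ne d_j$. This
is a contradiction.

(c) Use induction on $\sum d_j$. The case $d(p)=0$ follows from (a). Otherwise let $u$ be the tail
of $p$. It suffices to find an arrow $\alpha$ leaving $u$ with $d(\alpha)\le d(p)$, since the
induction hypothesis then applies to $\alpha^{-1}$ followed by $p$. If all $d_j$ are positive, any
arrow leaving $u$ will do. If not, rotate the numbering so that $d_k=0<d_1$, and take all indices
in $\{1,\dots,k\}$.

Among the arrows leaving $u$ choose $\alpha:Z_r\to Z_s$ with $r$ minimal. The arrow
$\beta=\sigma_-^{-1}\alpha$ ends at $u$. It follows $\alpha$ in a face of $\Qm$, so
$\beta:Z_s\to Z_t$ with $r,s,t$ distinct and in cyclic order. The arrow $\sigma_+\beta$ leaves $u$,
and in $\Qm$ it starts at $Z_t$ by \eqref{eq:zig}. Hence $t>r$, which forces $r<s<t\le k$. The path
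$\beta$ followed by $p$ has vector $d(\beta)+d(p)$, which is positive at $1$ and $s$ and zero at
$k$. By (b) it is positive at $1,\dots,s$. Since $d(\beta)$ vanishes at $1,\dots,s-1$, the vector
$d(p)$ is positive there, and so $d(\alpha)\le d(p)$.
\end{proof}

\section{Duality for weak Fano dimers}\label{sec:fano}

\subsection{From phases to line bundles}

Let $Q$ be weak Fano and number its zigzag cycles by direction, so that Section \ref{sec:circ}
applies. By Proposition \ref{prop:polygon}, $Q$ has $k$ vertices and the cuts $P_j$ sit at the
boundary lattice points $v_j$. Modify $x$ and $y$ by faces so that the interior lattice point is
the origin. Let $X$ be the surface of this polygon and $a(Q)$ its $a$-sequence.

Choose $\lambda_j>0$ with $\sum\lambda_j=1$ and $\sum\lambda_jv_j=0$, and put $R=\sum\lambda_jP_j$.
(The grading in \cite{B} is $2R$.) For a closed weak path $c$ as in \eqref{eq:affine} we get
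$R(c)=n\in\Z$. Fix a vertex $o$. Each vertex $w$ then has a well-defined \emph{phase}
$R(p)\in\R/\Z$, where $p$ is any weak path from $o$ to $w$. Number the vertices
$w_1=o,w_2,\dots,w_k$ cyclically by phase, breaking ties arbitrarily.

\begin{lemma}\label{lem:key}
This is a circular numbering of $Q$.
\end{lemma}

\begin{proof}
Every arrow $\alpha$ lies in some cut, so it advances the phase by $R(\alpha)>0$. Along a face
these amounts add up to $1$.
\end{proof}

For a weak path $p$ let $D(p)=\sum P_j(p)E_j$. Choose weak paths $p_i$ from $w_i$ to $w_{i+1}$ with
$0\le R(p_i)<1$. Any $k$ consecutive numbers $R(p_i)$ add up to $1$. Define
\[
 \cL_1=\cO_X,\qquad \cL_{i+1}=\cL_i(D(p_i))\quad(i\in\Z),
\]
and let $b(Q)$ be the sequence $b_i=\dim\Hom(\cL_i,\cL_{i+1})-2$. This is the construction of
\cite[\S4.2]{B}, with cuts in place of stable matchings. Lemma \ref{lem:stable} below shows that it
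includes the version with stable matchings.

We use the standard description of the cohomology of $\cO(D)$ on a smooth complete toric surface
\cite[Theorem 9.1.3]{CLS}. It is a direct sum of contributions, one for each invariant divisor
$\sum d_jE_j$ linearly equivalent to $D$. The contribution to $H^0$ has dimension one if all
$d_j\ge0$, and is zero otherwise. The contribution to $H^1$ is zero if $\{j:d_j\ge0\}$ is a cyclic
interval.

\begin{proposition}\label{prop:b}
$(\cL_i)$ is a full cyclic strongly exceptional sequence, and $b_i+2=\#(w_i\to w_{i+1})$.
\end{proposition}

\begin{proof}
By \eqref{eq:affine}, a closed weak path has $D(c)=\sum\langle m,v_j\rangle E_j-R(c)K$. So the
$D(c)$ with $R(c)=0$ are exactly the invariant principal divisors. It follows that the $\cL_i$ do
not depend on the $p_i$, and that $\cL_{i+k}\cong\cL_i(-K)$. Moreover, the invariant divisors of
$\cL_l\otimes\cL_i^{-1}$ are exactly the $D(p)$ for the weak paths $p$ from $w_i$ to $w_l$ with one
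fixed value of $R$. This value is $R(p_i)+\dots+R(p_{l-1})$ if $l\ge i$, and
$-R(p_l)-\dots-R(p_{i-1})$ if $l<i$.

By Lemma \ref{lem:paths}(b), all $\Ext^1(\cL_i,\cL_l)$ vanish. Suppose that $\Hom(\cL_i,\cL_l)\ne0$
with $l<i$. Then one of these paths has $d(p)\ge0$ and $R(p)\le0$, so $d(p)=0$ and $R(p)=0$. By
Lemma \ref{lem:paths}(a), $w_i=w_l$. But then $l\le i-k$ and $R(p)\le-1$, a contradiction. By Serre
duality $\Ext^2(\cL_i,\cL_l)$ is dual to $\Hom(\cL_l,\cL_{i-k})$, so it vanishes for $l>i-k$.

By Lemma \ref{lem:paths}(c), $\dim\Hom(\cL_i,\cL_{i+1})$ is the number of vectors $d(p)$ of real
paths $p$ from $w_i$ to $w_{i+1}$ with $R(p)<1$. Every arrow $w_i\to w_{i+1}$ is such a path. There
are no others, since an intermediate vertex would have its phase strictly between those of $w_i$
and $w_{i+1}$. By Lemma \ref{lem:paths}(a), different arrows give different vectors.
\end{proof}

\subsection{From dimer to mirror}

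\begin{theorem}[Bocklandt \cite{B}]\label{thm:main}
The mirror of a weak Fano dimer $Q$ is weak Fano. For all choices made above, $a(\Qm)=b(Q)$ and
$b(\Qm)=a(Q)$.
\end{theorem}

\begin{proof}
Both $Q$ and $\Qm$ have $k$ vertices, and they have the same numbers of arrows and faces. So $\Qm$
lies on a torus. Its mirror $Q$ has the circular numbering $w_1,\dots,w_k$ by Lemma \ref{lem:key}.
Hence Propositions \ref{prop:cons} and \ref{prop:polygon} apply to $\Qm$. They show that $\Qm$ is
consistent and weak Fano, and together with Proposition \ref{prop:b} they give
\[
 a_i(\Qm)+2=\#(w_i\to w_{i+1})=b_i(Q)+2 .
\]
The same equality for the weak Fano dimer $\Qm$ reads $a(Q)=b(\Qm)$.
\end{proof}

\begin{remark}
Lemma \ref{lem:key} needs an interior lattice point but not its uniqueness, and Proposition
\ref{prop:cons} holds on every surface. So the mirror of a consistent dimer on a torus is
consistent as soon as the polygon has at least one interior lattice point.
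\end{remark}

\subsection{Cuts and stable matchings}

It remains to compare our conventions with those of \cite{B}. A perfect matching is
\emph{$o$-stable} if every vertex can be reached from $o$ by a real path that avoids it. In
\cite{B} the polygon is spanned by the $o$-stable matchings, and those on its boundary are used to
define $R$ and $D$. By the next lemma, that polygon is $\Pg_Q$ and those line bundles are among the
ones treated above.

\begin{lemma}\label{lem:stable}
Let $Q$ be a consistent dimer on a torus. The ties between zigzag cycles of equal direction can be
broken so that each $P_j$ is the unique $o$-stable matching at $v_j$.
\end{lemma}

\begin{proof}
If $P$ and $P'$ have the same position, $P(p)-P'(p)$ depends only on the ends of $p$, by
\eqref{eq:affine}. If both are $o$-stable and $p$ starts at $o$, this number is both $\le0$ and
$\ge0$. Hence $P=P'$.

Let $v_r,\dots,v_s$ be the lattice points on a side of $\Pg_Q$. The curves $Z_{r+1},\dots,Z_s$ have
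the same direction. They are disjoint by Theorem \ref{thm:order}, so they cut the torus into
annuli. Number them so that, starting from $o$ and crossing them in the sense counted positively
by \eqref{eq:cross}, one meets $Z_s,Z_{s-1},\dots,Z_{r+1}$ in this order. For a weak path $p$ from
$o$ to any vertex $w$, the crossing number $P_j(p)-P_{j-1}(p)$ is then nondecreasing for
$r<j\le s$. So the function $v_i\mapsto P_i(p)$ is convex along this side.

By \eqref{eq:affine}, composing $p$ with a closed weak path adds an arbitrary integral affine
function to it. Given $r<j\le s$, first make it vanish at $v_{j-1}$ and $v_j$, so that it is
nonnegative on the side. Then add a large multiple of an affine function that vanishes on the side
and is positive on the rest of $\Pg_Q$. Now $d(p)\ge0$ and $P_j(p)=0$, and Lemma
\ref{lem:paths}(c) gives a real path from $o$ to $w$ that avoids $P_j$.
\end{proof}

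\section{An example: two dimers with four vertices}

Let $Q$ have vertices $i\in\Z/4\Z$ and arrows $\alpha_i,\beta_i:i\to i+1$ and $\gamma_i:i\to i+2$.
In order of traversal, the positive faces are $(\alpha_i,\beta_{i+1},\gamma_{i+2})$ and the negative
faces are $(\beta_i,\alpha_{i+1},\gamma_{i+2})$. The surface is a torus. There are four zigzag
cycles, and the arrows of the mirror are
\begin{gather*}
 \alpha_0,\alpha_2:Z_1\to Z_2,\qquad \alpha_1,\alpha_3:Z_1\to Z_3,\\
 \beta_1,\beta_3:Z_2\to Z_4,\qquad \beta_0,\beta_2:Z_3\to Z_4,\qquad
 \gamma_0,\dots,\gamma_3:Z_4\to Z_1.
\end{gather*}
This numbering is circular, so $Q$ is weak Fano. The numbers of arrows $Z_j\to Z_{j+1}$ are
$2,0,2,4$. Hence $a(Q)=(0,-2,0,2)$, and $X$ is the Hirzebruch surface $\mathbb F_2$. The weights
$\lambda=(\frac16,\frac16,\frac16,\frac12)$ give the vertices $0,1,2,3$ the phases
$0,\frac16,\frac12,\frac23$. There are two arrows from each vertex to the next, so
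$b(Q)=(0,0,0,0)$. The mirror therefore describes $\mathbb P^1\times\mathbb P^1$, with an exceptional
sequence whose $b$-sequence is $(0,-2,0,2)$.

\begin{thebibliography}{99}

\bibitem{BM} M.~Bender, S.~Mozgovoy, \emph{Crepant resolutions and brane tilings II: Tilting
bundles}, {\tt arXiv:0909.2013}.

\bibitem{Bcons} R.~Bocklandt, \emph{Consistency conditions for dimer models}, Glasgow Math. J. 54
(2012), 429--447. Numbering as in {\tt arXiv:1104.1592}.

\bibitem{B} R.~Bocklandt, \emph{Toric systems and mirror symmetry}, Compositio Math. 149 (2013),
1839--1855. Numbering as in {\tt arXiv:1201.4855}.

\bibitem{BCT} C.~Boutillier, D.~Cimasoni, B.~de Tili\`ere, \emph{Elliptic dimers on minimal graphs
and genus 1 Harnack curves}, {\tt arXiv:2007.14699}.

\bibitem{Br} N.~Broomhead, \emph{Dimer models and Calabi--Yau algebras}, Mem. Amer. Math. Soc. 215,
no.~1011, {\tt arXiv:0901.4662}.

\bibitem{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Graduate Studies in
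Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{FHKV} B.~Feng, Y.-H.~He, K.~Kennaway, C.~Vafa, \emph{Dimer models from mirror symmetry and
quivering amoebae}, Adv. Theor. Math. Phys. 12 (2008), 489--545.

\bibitem{Gul} D.~Gulotta, \emph{Properly ordered dimers, $R$-charges, and an efficient inverse
algorithm}, {\tt arXiv:0807.3012}.

\bibitem{HS} A.~Hanany, R.-K.~Seong, \emph{Brane tilings and specular duality}, JHEP 08 (2012), 107.

\bibitem{HP} L.~Hille, M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational
surfaces}, Compositio Math. 147 (2011), 1230--1280.

\bibitem{IU} A.~Ishii, K.~Ueda, \emph{Dimer models and exceptional collections},
{\tt arXiv:0911.4529}.

\bibitem{IUcons} A.~Ishii, K.~Ueda, \emph{A note on consistency conditions on dimer models}, RIMS
K\^oky\^uroku Bessatsu B24 (2011), {\tt arXiv:1012.5449}.

\bibitem{Moz} S.~Mozgovoy, \emph{Crepant resolutions and brane tilings I: Toric realization},
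{\tt arXiv:0908.3475}.

\bibitem{OPS} S.~Oh, A.~Postnikov, D.~Speyer, \emph{Weak separation and plabic graphs},
{\tt arXiv:1109.4434}.

\end{thebibliography}

\end{document}
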